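\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\widehat X}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ba}{\mathbf a}
\newcommand{\x}{\times}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\del}{\partial}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\co}{\thinspace\colon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title[Rational homology balls in rational surfaces]{On smooth and holomorphic embeddings of rational homology balls in rational surfaces}
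\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which of the Stein rational homology balls $B_{p,q}$ embed holomorphically in any given rational surface other than the projective plane. For instance, they all embed in the plane blown up twice. We deduce that, for these surfaces, holomorphic and symplectic embeddability differ exactly when $K^2\geq 5$. For the plane we prove a smooth analogue of the Hacking--Prokhorov splitting of the resolution chain. It implies that, for a given $p$, only $O(p^{1/2+\varepsilon})$ of the balls $B_{p,q}$ have a smooth, orientation-preserving embedding in $\CP^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Given coprime integers $p>q\geq 1$, we write $B_{p,q}$ for the Milnor fibre of the $\Q$-Gorenstein smoothing of the singularity $\frac1{p^2}(1,pq-1)$. It is a Stein domain with the rational homology of a point. All embeddings of $B_{p,q}$ in this paper preserve orientations.

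By work of Hacking and Prokhorov~\cite{HP10} and Evans and Smith~\cite{ES18}, the balls $B_{p,q}$ with a symplectic embedding in $\CP^2$ are those arising from solutions of the Markov equation. Urz\'ua and Z\'u\~niga~\cite{UZ25} extended the algebro-geometric part of this classification to all del Pezzo surfaces. Further smooth embeddings in $\CP^2$ were found by Owens~\cite{Ow20} and by Lisca and Parma~\cite{LP1,LP3}, and Golla and Owens~\cite{GO25} showed that $B_{p,q}$ embeds smoothly in $\CPb$ whenever $p$ is odd.

Holomorphic embeddings lie between the smooth and the symplectic ones. As in~\cite{LP2}, we call a smooth embedding $j$ of $B_{p,q}$ in a complex surface $(X,J)$ \emph{holomorphic} if $j^*(J)$ makes $B_{p,q}$ a Stein domain and is homotopic, through almost complex structures, to the standard Stein structure. By a theorem of Gompf~\cite[Theorem~2.1]{Go13}, if the second condition holds then the first can be achieved by an isotopy. Lisca and Parma~\cite{LP2} expressed the second condition through congruences when $X=\CP^2$. They left open two problems: to decide which $B_{p,q}$ embed smoothly, and to decide whether some $B_{p,q}$ embeds holomorphically but not symplectically.

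Here we solve both problems for every rational surface other than $\CP^2$, and we prove a structure theorem for smooth embeddings in $\CP^2$. The ball $B_{p,q}$ retracts onto a $2$-complex $\Pi$, the \emph{pinwheel}, whose $2$-cell gives a generator $[\Pi]\in H_2(B_{p,q};\Z/p)$. We orient it so that $\langle c_1(B_{p,q}),[\Pi]\rangle=q$. If $X$ is simply connected, then
\[
f\longmapsto c(f):=f_*[\Pi]\in H_2(X;\Z/p)
\]
is a bijection from the set of homotopy classes of maps $B_{p,q}\to X$. Set $\bar p=p$ if $p$ is odd and $\bar p=2p$ if $p$ is even. The square of an integral lift of $c(f)$ is well defined modulo $\bar p$, and we denote it by $c(f)^2$. Our first main result says that these invariants detect embeddings.

\begin{thm}\label{t:main}
Let $X\neq\CP^2$ be a smooth rational surface and $f\co B_{p,q}\to X$ a continuous map. If $p$ is even, assume that $c(f)\bmod 2$ is not dual to $w_2(X)$. Then:
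\begin{itemize}
\item $f$ is homotopic to a smooth embedding if and only if
\begin{equation}\label{e:square}
c(f)^2\equiv p-1\bmod \bar p;
\end{equation}
\item $f$ is homotopic to a holomorphic embedding if and only if~\eqref{e:square} holds and
\begin{equation}\label{e:chern}
\langle c_1(X),c(f)\rangle\equiv q\bmod p.
\end{equation}
\end{itemize}
\end{thm}

\begin{rems}
(a) In particular, every $B_{p,q}$ embeds smoothly in $\CP^2\#\CPb$. It embeds smoothly in $S^2\x S^2$ if and only if $p$ is odd, and then it does so in exactly $\varphi(p)$ homotopy classes.
(b) The assumption on $w_2$ cannot be dropped. For $p=2$ and $X=\CP^2\#8\CPb$ the characteristic class satisfies~\eqref{e:square}. By the Guillou--Marin congruence~\cite{GM77}, it contains no $\mathbb{RP}^2$ with normal Euler number $-1$.
\end{rems}

\begin{cor}\label{c:holom}
Let $X\neq\CP^2$ be a smooth rational surface.
\begin{itemize}
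\item If $K_X^2\leq 7$, every $B_{p,q}$ embeds holomorphically in $X$.
\item If $K_X^2=8$, then $B_{p,q}$ embeds holomorphically in $X$ if and only if $q^2+8$ is a square modulo $p$ and, in case $X$ is spin, $p$ is odd.
\end{itemize}
\end{cor}

\begin{proof}
Suppose that $K_X^2=8$. If $X$ is not spin, choose a standard basis with $c_1(X)=3H-E_1$, write $c=xH-yE_1$ and set $(u,v)=(x-y,x+y)$. If $X$ is spin, choose a hyperbolic basis with $c_1(X)=2F+2G$, write $c=xF+yG$ and set $(u,v)=(x,2y)$. In both cases~\eqref{e:square} and~\eqref{e:chern} become
\[
uv\equiv p-1\bmod\bar p\qquad\text{and}\qquad 2u+v\equiv q\bmod p.
\]
These congruences force $p$ to be odd in the spin case, and they imply
\begin{equation}\label{e:quadratic}
2u^2-qu-1\equiv 0\bmod p.
\end{equation}
Conversely, a solution $u$ of~\eqref{e:quadratic} is a unit modulo $\bar p$. The first congruence then defines $v$, and the second follows. We can solve for $x$ and $y$ because either $p$ is odd, or $X$ is not spin and $u,v$ are both odd. In the latter case $c^2$ is odd, so $c$ is not characteristic. Modulo an odd number, \eqref{e:quadratic} is solvable if and only if $q^2+8$ is a square. Modulo a power of $2$, both conditions hold for every odd $q$ by Hensel's lemma.

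If $K_X^2\leq 7$, then $X$ is diffeomorphic to $\CP^2\#k\CPb$ with $k\geq2$ and $c_1(X)=3H-\sum E_i$. Modulo the odd part of $p$ take $c=E_2+\frac{q-1}2(H-E_1)$. Modulo the $2$-part of $p$ take the class $xH-yE_1$ found above, which is not characteristic because it is orthogonal to $E_2$. The resulting class satisfies the conditions of Theorem~\ref{t:main}.
\end{proof}

\begin{cor}\label{c:gap}
Let $X\neq\CP^2$ be a smooth rational surface. If $K_X^2\geq 5$, there are infinitely many $B_{p,q}$ which embed holomorphically in $X$ but do not embed symplectically in $(X,\om)$ for any symplectic form $\om$. One of them is $B_{45,19}$. If $K_X^2\leq 4$ there is no such ball.
\end{cor}

\begin{proof}
Let $p_l/q_l=[3,2,3,\ldots,2,3]$ be the Hirzebruch--Jung continued fraction with $2l+1$ alternating entries. It is palindromic, so $q_l^2\equiv1$ and $q_l^2+8\equiv 3^2\bmod p_l$. We have $p_0=3$, $p_1=12$ and $p_{l+1}=4p_l-p_{l-1}$, so $p_l$ is odd when $l$ is even. For even $l\geq2$ the ball $B_{p_l,q_l}$ embeds holomorphically in $X$ by Corollary~\ref{c:holom}. By Proposition~\ref{p:symplectic} below, it has no symplectic embedding if $K_X^2\geq5$. The case $l=2$ gives $B_{45,19}$.

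By~\cite[Theorem~1.9]{UZ25}, every singularity $\frac1{p^2}(1,pq-1)$ occurs in a $\Q$-Gorenstein degeneration of a del Pezzo surface of degree $4$. This gives a symplectic embedding of $B_{p,q}$ in $\CP^2\#5\CPb$ (see~\cite{ES18}), and hence in all its sufficiently small blow-ups.
\end{proof}

The plane behaves very differently. Let $\ba=(a_1,\ldots,a_m)$ be a string of integers $a_i\geq2$ with $[a_1,\ldots,a_m]=P/Q$. We write $L(\ba)=L(P,Q)$ for the boundary of the linear plumbing with weights $-a_i$. We write $\La(\ba)$ for the lattice with basis $v_1,\ldots,v_m$ such that $v_i\cdot v_i=a_i$, $v_i\cdot v_{i+1}=-1$ and all other products vanish. The \emph{dual string} $\ba^*$ is the expansion of $P/(P-Q)$. The empty string is its own dual and has $P/Q=1/0$. The \emph{Wahl string} of $B_{p,q}$ is the expansion of $p^2/(pq-1)$, and it satisfies $\sum(a_i-3)=1$. For $1\leq k\leq m$ we set
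\[
\ba_{<k}=(a_1,\ldots,a_{k-1}),\qquad \ba_{>k}=(a_{k+1},\ldots,a_m),
\]
and we denote by $r_k$ and $s_k$ the numerators of these two continued fractions.

In these terms, $B_{p,q}$ embeds symplectically in $\CP^2$ if and only if, for some $k$, each of $\ba_{<k}$ and $\ba_{>k}$ is empty or dual to a Wahl string (see~\cite[Theorem~1.3]{UZ25}). Our second main result shows that a splitting of this kind is forced by smooth topology alone.

\begin{thm}\label{t:plane}
Let $\ba$ be the Wahl string of $B_{p,q}$. Suppose that $B_{p,q}$ embeds smoothly in a closed $4$-manifold with $H_1=0$ and intersection form $(1)$. Then there is an index $k$ such that:
\begin{itemize}
\item $\La(\ba_{<k}^*)\oplus\La(\ba_{>k}^*)$ embeds in the standard lattice of the same rank;
\item $r_ks_k$ is a perfect square smaller than $p^2$.
\end{itemize}
Conversely, suppose that for some $k$ the integers $r_k$ and $s_k$ are coprime and both $L(\ba_{<k})$ and $L(\ba_{>k})$ bound smooth rational homology balls. Then $B_{p,q}$ embeds smoothly in a homotopy $\CP^2$.
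\end{thm}

\begin{cor}\label{c:count}
For every $\varepsilon>0$, the number of integers $q$ such that $B_{p,q}$ embeds smoothly in $\CP^2$ is $O(p^{1/2+\varepsilon})$. If $p$ is prime, it is at most $8(1+\log_2p)$.
\end{cor}

For comparison, if $p\equiv1\bmod4$ is prime then all the $p-1$ balls $B_{p,q}$ embed topologically in a homotopy $\CP^2$~\cite[Theorem~1.1]{LP2}.

The proof of Theorem~\ref{t:plane} starts from the obstruction which Owens~\cite{Ow20} derived from Donaldson's theorem. Carfora~\cite{Ca26} has worked out that obstruction for the lens spaces of types (2) and (3) in Lisca's list~\cite{Li07}, whose strings form finitely many two-parameter families. The boundaries of the $B_{p,q}$ have type (1), and their strings depend on arbitrarily many parameters. We treat them all at once by a counting argument which uses only the inequality $\sum(a_i-3)\geq1$; see Theorem~\ref{t:lens}. The converse part of Theorem~\ref{t:plane} is elementary and close to constructions in~\cite{GO25}.

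\begin{rem}
Theorem~\ref{t:main} is false for $\CP^2$. For $B_{17,5}$ the class $-4H$ satisfies~\eqref{e:square} and~\eqref{e:chern}, but the products $r_ks_k$ are $84$, $188$, $70$, $93$, $234$ and $203$.

We do not settle whether some $B_{p,q}$ embeds holomorphically but not symplectically in $\CP^2$ itself, and there is a gap between the two parts of Theorem~\ref{t:plane}. The ball $B_{73,8}$, singled out in~\cite{LP2}, lies in this gap. Its Wahl string is $(10,2^{[6]},11,2^{[8]})$, where exponents denote repetitions. The necessary conditions hold with $k=8$, although $L(2^{[8]})=L(9,8)$ bounds no rational homology ball.
\end{rem}

\begin{question}
If $B_{p,q}$ embeds smoothly in $\CP^2$, is there an index $k$ such that $L(\ba_{<k})\#L(\ba_{>k})$ bounds a smooth rational homology ball?
\end{question}

\section{Embeddings into rational surfaces}\label{s:construction}

We use the following description of $B_{p,q}$; see~\cite{LM14,ES18}. It is a Stein domain in the quotient of $\{xy=z^p+1\}$ by the action of $\Z/p$ with weights $(1,-1,q)$. The pinwheel $\Pi$ is the image of $\{|x|=|y|,\ z^p\in[-1,0]\}$. It consists of a disc attached with degree $p$ to the circle $\Pi\cap\{z=0\}$. The form $dx\wedge dz/x$ has weight $q$, so the canonical bundle is flat with holonomy $e^{\pm2\pi iq/p}$ around this circle. Hence $c_1$ takes the value $\pm q$ on $[\Pi]$, as required by our orientation convention.

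The corresponding Kirby diagram consists of a dotted unknot $U$ and a knot $\gamma$ with $\mathrm{lk}(\gamma,U)=p$ and framing $\phi=-pq-1$ (see also~\cite[\S2]{GO25}). Note that $\phi\equiv p-1\bmod\bar p$.

We call \emph{fibre sphere} an oriented embedded sphere with trivial normal bundle and simply connected complement. The next lemma is a standard use of Norman's trick~\cite{No69}.

\begin{lemma}\label{l:norman}
Let $F$ be a fibre sphere in a closed, oriented $4$-manifold $X$. Every $g\in H_2(X;\Z)$ with $g\cdot F=1$ is represented by an embedded sphere meeting $F$ transversely in one point.
\end{lemma}

\begin{proof}
A meridian of $F$ is null-homotopic in $X\setminus F$, so some immersed sphere meets $F$ once, positively. Every class orthogonal to $F$ comes from $H_2(X\setminus F;\Z)=\pi_2(X\setminus F)$, so we may assume that this sphere represents $g$. Remove each double point by tubing one of its sheets into a parallel copy of $F$. This changes the homology class by a multiple of $F$. To restore it, add suitably oriented parallel copies of $F$, each meeting the sphere once, and smooth the intersection points.
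\end{proof}

We now add a $2$-handle to $B_{p,q}$ and identify the double by Mazur's five-dimensional argument~\cite{Ma61}. Let $t,\la,n$ be integers with $t$ coprime to $p$. Let $W=W(t,\la,n)$ be obtained by attaching a $2$-handle with framing $n$ along a knot $\gamma'$ such that $\mathrm{lk}(\gamma',U)=t$ and $\mathrm{lk}(\gamma',\gamma)=\la$. Denote by $D$ and $D'$ the cores of the two $2$-handles. Then $H_2(W;\Z)$ is generated by $g_W=tD-pD'$, and
\begin{equation}\label{e:gW}
g_W\equiv t[\Pi]\bmod p,\qquad g_W^2=t^2\phi-2pt\la+p^2n.
\end{equation}

\begin{lemma}\label{l:double}
Let $X$, $F$ and $g$ be as in Lemma~\ref{l:norman}. If $g^2=g_W^2$, there is a smooth, orientation-preserving embedding $W\hra X$ which sends $g_W$ to $g$.
\end{lemma}

\begin{proof}
The $5$-manifold $W\x[0,1]$ is obtained from $S^1\x D^4$ by attaching $2$-handles along two circles representing $p$ and $t$ in $\pi_1(S^1\x S^3)=\Z$. Following the Euclidean algorithm, slide the handles until the circles represent $1$ and $0$. Homotopic circles in a $4$-manifold are isotopic, so the first handle cancels the $1$-handle. Therefore $W\x[0,1]$ is a $D^3$-bundle over $S^2$. Its boundary $M$ is an $S^2$-bundle over $S^2$ containing $W$, and we orient it compatibly with $W$.

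Since $g_W$ generates $H_2(W\x[0,1];\Z)$, it is the class of a suitably oriented section of $M$. A regular neighbourhood $N$ of the union of this section and a fibre is the plumbing with weights $(g^2,0)$, and its complement is a ball. After an isotopy we may thus assume that $W\subset N$. By Lemma~\ref{l:norman}, $X$ contains a copy of $N$ in which the section represents $g$.
\end{proof}

\begin{prop}\label{p:embedding}
Let $F$ be a fibre sphere in a closed, oriented $4$-manifold $X$. Let $c\in H_2(X;\Z/p)$ be such that $c\cdot F$ is a unit and $c^2\equiv p-1\bmod\bar p$. Then there is a smooth embedding $j\co B_{p,q}\hra X$ with $c(j)=c$. If $J$ is an almost complex structure on $X$ with $\langle c_1(J),c\rangle\equiv q\bmod p$, we can choose $j$ so that $j^*(J)$ is homotopic to the Stein structure.
\end{prop}

\begin{proof}
Choose $t$ with $t(c\cdot F)\equiv1\bmod p$. Since $F$ is primitive, $tc$ has an integral lift $g$ with $g\cdot F=1$, and $g^2\equiv t^2\phi\bmod\bar p$. The greatest common divisor of $2pt$ and $p^2$ is $\bar p$, so by~\eqref{e:gW} we can choose $\la$ and $n$ with $g_W^2=g^2$. The embedding of Lemma~\ref{l:double} restricts to an embedding $j$ of $B_{p,q}$ with $tc(j)=tc$. Hence $c(j)=c$.

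Since $B_{p,q}$ retracts onto a $2$-complex, an almost complex structure on it is determined up to homotopy by its $\Spin^c$ structure~\cite{Go97}. Evaluation on $[\Pi]$ identifies $H^2(B_{p,q};\Z)$ with $\Z/p$, so $j^*(J)$ and the Stein structure have the same Chern class. If $p$ is odd, this finishes the proof.

If $p$ is even, exactly two $\Spin^c$ structures have this Chern class, and we show that both occur. Give the $1$-handlebody the spin structure which it inherits from $D^4$ in the dotted circle notation. Given a $\Spin^c$ structure on $W$, identify it over the $1$-handlebody with the one induced by this spin structure. We obtain a relative Chern class, whose values $\rho$ on $D$ and $\rho'$ on $D'$ satisfy $\rho\equiv\phi$ and $\rho'\equiv n\bmod 2$. A different identification changes $(\rho,\rho')$ by a multiple of $(2p,2t)$. Thus $\rho\bmod2p$ depends only on the restriction of the $\Spin^c$ structure to $B_{p,q}$. For the structure induced by $J$ we have
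\[
\langle c_1(J),g\rangle=t\rho-p\rho'\equiv t\rho+pn\bmod 2p.
\]
Now keep $t$ and $g$, and replace $(\la,n)$ by $(\la+p/2,n+t)$. This does not change $g_W^2$, so we get a second embedding in the class $c$. As $t$ is odd, the parity of $n$ changes, and therefore so does $\rho\bmod 2p$. The two embeddings induce different $\Spin^c$ structures on $B_{p,q}$, and one of them is that of the Stein structure.
\end{proof}

\begin{lemma}\label{l:fibre}
Let $X\neq\CP^2$ be a smooth rational surface and $c\in H_2(X;\Z/p)$ a class whose square is a unit modulo $p$. If $p$ is even, assume that $c\bmod 2$ is not characteristic. Then $c\cdot F$ is a unit for some fibre sphere $F$.
\end{lemma}

\begin{proof}
If $b_2(X)=2$, let $F$ be a fibre of a ruling. If a prime $\ell\mid p$ divided $c\cdot F$, then $c$ would be a multiple of $F$ modulo $\ell$, and $\ell$ would divide $c^2$.

Otherwise $X$ is diffeomorphic to $(S^2\x S^2)\#k\CPb$ with $k\geq1$. Let $F_0$ and $G_0$ be the two factors. For each $u\in H_2(k\CPb;\Z)$ of even square, the class
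\[
F_u=G_0+u-\tfrac12u^2F_0
\]
satisfies $F_u^2=0$ and $F_u\cdot F_0=1$. By Lemma~\ref{l:norman} it is represented by an embedded sphere meeting $F_0$ once, which is therefore a fibre sphere.

If $\ell\mid p$ is an odd prime, then $c\cdot F_u$ is a nonzero polynomial in $u$ of degree at most $2$ over $\Z/\ell$, so it takes a nonzero value. Suppose that $p$ is even. After possibly exchanging $F_0$ and $G_0$ at the outset, either $c\cdot G_0$ is odd, or $c\cdot G_0$ and $c\cdot F_0$ are both even. In the first case $c\cdot F_u$ is odd for $u\equiv0\bmod2$. In the second case the component of $c$ in $H_2(k\CPb;\Z/2)$ is neither zero nor characteristic. It then pairs nontrivially with some $u$ of even square, and again $c\cdot F_u$ is odd. The Chinese remainder theorem gives a class $u$ which works for all primes dividing $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The conditions are sufficient by Lemma~\ref{l:fibre}, Proposition~\ref{p:embedding} and Gompf's theorem. Condition~\eqref{e:chern} is clearly necessary for a holomorphic embedding. For any embedding $j$ in a closed, simply connected $4$-manifold, $c(j)^2\bmod\bar p$ is the value of the Pontryagin square (the cup square if $p$ is odd) of the class in $H^2(B_{p,q},\del B_{p,q};\Z/p)$ dual to $[\Pi]$. It is therefore independent of $j$ and of the target. Computing it in the double of $W(1,0,0)$ by means of~\eqref{e:gW}, we find $\phi\equiv p-1\bmod\bar p$.
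\end{proof}

\section{A family of balls without symplectic embeddings}\label{s:symplectic}

In this section we prove the result used in Corollary~\ref{c:gap}. Recall that if $p/q=[y_1,\ldots,y_h]$ has dual string $(z_1,\ldots,z_{h'})$, then the Wahl string of $B_{p,q}$ is $(y_1,\ldots,y_{h-1},y_h+z_{h'},z_{h'-1},\ldots,z_1)$. Hence the Wahl string of $B_{p_l,q_l}$ is
\begin{equation}\label{e:family}
(a_1,\ldots,a_m)=\bigl((3,2)^{[l]},5,4^{[l]},2\bigr),\qquad m=3l+2.
\end{equation}

\begin{prop}\label{p:symplectic}
For $l\geq1$, the ball $B_{p_l,q_l}$ has no symplectic embedding in a symplectic manifold $(X,\om)$ diffeomorphic to a rational surface with $K^2\geq5$.
\end{prop}

We look for a ruling of the rational blow-up which has one sphere of the chain as a section. This is the structure found in~\cite{UZ25} for algebraic degenerations. The homological bookkeeping is in the spirit of~\cite{Li08}.

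Suppose that an embedding exists. After small blow-ups we may assume that $X=\CP^2\#4\CPb$. Then $K_X\cdot[\om]<0$ by~\cite{LL01}. Let $\X$ be the symplectic rational blow-up~\cite{Kh13,ES20}. It contains a chain of symplectic spheres $S_1,\ldots,S_m$ with $S_i^2=-a_i$, whose areas can be taken arbitrarily small. It has $b_1=0$, $b^+=1$ and $b^-=m+4$. Let $K$ be its canonical class and set $S=\sum S_i$ and $C=-K-S$. From $\sum a_i=3m+1$ we get
\[
K^2=5-m,\quad S^2=-m-3,\quad K\cdot S=m+1,\quad C^2=4,\quad K\cdot C=-6,\quad C\cdot S_1=1.
\]

\begin{lemma}\label{l:sphere}
If the $S_i$ have small enough areas, $\X$ contains an embedded symplectic sphere $G$ with $G^2\in\{0,1\}$, $G\cdot S_i\geq0$ for all $i$, and $G\cdot S\leq1$.
\end{lemma}

\begin{proof}
Blow up a small ball disjoint from the chain. Let $E$ be the exceptional sphere and $\widetilde K=K+E$, and continue to denote the symplectic form by $\om$. Choose a compatible almost complex structure $J$ which makes $E$ and the $S_i$ holomorphic and is generic elsewhere. Then every embedded $J$-sphere other than the $S_i$ has square at least $-1$. The wall-crossing formula~\cite{LL95} and Taubes' theorem~\cite{Ta96} give the following fact.
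\begin{itemize}
\item[(T)] If $A^2\geq\widetilde K\cdot A$ and $\om(\widetilde K-A)<0$, then $A$ is a non-negative integral combination of irreducible $J$-curves. In particular, $\om(A)\geq0$.
\end{itemize}
The class $A=C-2E$ has $A^2-\widetilde K\cdot A=4$. The area of $\widetilde K-A=2K+S+3E$ is close to $2K_X\cdot[\om]$, hence negative. So $A$ is represented by such a combination $\Theta$.

Every nonzero effective combination $Z\leq\Theta+E$ satisfies
\begin{equation}\label{e:genus}
Z^2+\widetilde K\cdot Z\leq-2.
\end{equation}
Indeed, otherwise (T) would apply to $\widetilde K+Z$, whereas
\[
\om(\widetilde K+Z)\leq\om(\widetilde K+\Theta+E)=-\om(S)<0.
\]
By~\eqref{e:genus} and the adjunction formula, each component $C'$ of $\Theta$ is an embedded sphere with $C'\cdot E\leq1$. Since $\Theta\cdot E=2$, we have $\Theta\geq C_1+C_2$ for two components, possibly equal, with $C_i\cdot E=1$. They do not belong to the chain, so $C_i^2\geq-1$. Applying~\eqref{e:genus} to $C_1+C_2+E$ gives $C_1\cdot C_2\leq0$.

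When we blow down $E$, the curve $C_i$ becomes an embedded symplectic sphere in the class $G_i=C_i+E$. This class pairs non-negatively with every $J$-curve, hence with $G_1$, $G_2$, $C$ and the spheres of the chain. Moreover $G_1\cdot G_2=C_1\cdot C_2+1\leq1$. Since $b^+=1$, we have $G_1^2G_2^2\leq(G_1\cdot G_2)^2\leq 1$. Thus one of the two spheres, say $G$, has square $0$ or $1$.

Since $C^2=4$ and $b^+=1$, we also have $G\cdot C\geq1$ if $G^2=0$ and $G\cdot C\geq2$ if $G^2=1$. By adjunction, $G\cdot S=2+G^2-G\cdot C\leq1$.
\end{proof}

Set $N=m+3$. We call a basis $H,E_0,\ldots,E_N$ of $H_2(\X;\Z)$ \emph{standard} if it is orthogonal, $H^2=1$, $E_t^2=-1$ and $K=-3H+\sum E_t$.

\begin{lemma}\label{l:ruling}
There are a standard basis and an index $k$ such that $F=H-E_0$ satisfies $F\cdot S_k=1$ and $F\cdot S_i=0$ for $i\neq k$.
\end{lemma}

\begin{proof}
We apply McDuff's theorem~\cite{Mc90} to $G$. Note that the sum $Z$ of any consecutive spheres of the chain has positive area and satisfies $Z^2+K\cdot Z=-2$.

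If $G^2=1$, then $\X$ is a blow-up of $\CP^2$ with $G$ a line. So there is a standard basis with $H=G$ and $\om(E_t)>0$. If $H\cdot S=1$, adjunction and $S^2=-N$ give $S=H-\sum_{t=0}^NE_t$. Then $C=2H$, contradicting $C\cdot S_1=1$. Therefore $H\cdot S_i=0$ for all $i$. By adjunction and positivity of areas, $S$ and each $S_i$ have one coefficient equal to $1$ and all the others equal to $0$ or $-1$. Number the basis so that $E_0$ has coefficient $1$ in $S$. Two distinct $S_i$ cannot both contain $E_0$ with coefficient $1$, because their intersection would be negative. Hence $E_0$ appears in exactly one $S_k$, with coefficient $1$, as required.

If $G^2=0$, then $\X$ is a blow-up of a sphere bundle over $S^2$ with fibre $G$. So there is a standard basis with $F=G$ and $0<\om(E_t)<\om(F)$ for $t\geq1$. We must exclude $F\cdot S=0$. In that case $S=dF-\sum_{t\geq1}\mu_tE_t$, and adjunction gives $d=1-\frac12\sum\mu_t(\mu_t-1)$. Hence
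\[
0<\frac{\om(S)}{\om(F)}\leq d+\sum_{\mu_t<0}|\mu_t|=1-\frac12\sum_t|\mu_t|(|\mu_t|-1),
\]
so $|\mu_t|\leq1$. Since $S^2=-N$, all the $\mu_t$ are odd. As $F\cdot S_1=0$, it follows that $S\cdot S_1\equiv S_1^2\bmod2$. This contradicts $S\cdot S_1=S_1^2+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:symplectic}]
Let $Z_i$ be the sum of the spheres of the chain from $S_k$ to $S_i$, both included. Since $F\cdot Z_i=1$, adjunction gives
\[
Z_i=E_0+d_iF-\sum_{t\in M_i}E_t
\]
for some integer $d_i$ and some set $M_i\subset\{1,\ldots,N\}$. Put $A_i=M_i\triangle M_k$. Then $A_k=\emptyset$ and $|A_i\triangle A_h|=-(Z_i-Z_h)^2$ for all $i$ and $h$. This has the following consequences:
\begin{itemize}
\item $|A_i|=2+\sum_{k<h\leq i}(a_h-2)$ for $i>k$, and symmetrically for $i<k$;
\item $|A_i\setminus A_h|=1$ if $i$ lies strictly between $k$ and $h$;
\item $A_i\cap A_h=\emptyset$ if $i<k<h$.
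\end{itemize}
Recall that $\sum(a_i-2)=N-2$ and $m\geq5$.

If $1<k<m$, then $|A_1|+|A_m|=N+4-a_k$. The set $A_2\setminus A_1$ provides one further element if $k\geq3$, and $A_{m-1}\setminus A_m$ provides another if $k\leq m-2$. So $a_k\geq5$ if $k\in\{2,m-1\}$ and $a_k\geq6$ otherwise. This contradicts~\eqref{e:family}.

If $k=m$, then $|A_1|=N$, which contradicts $|A_2\setminus A_1|=1$.

If $k=1$, then $|A_{m-1}|=|A_m|=N-1$. Let $x$ and $y$ be the elements missing from these two sets. They are distinct, and both belong to $A_2$ and to $A_3$. Since $|A_2|=2$ we get $A_2\subset A_3$, which contradicts $|A_2\setminus A_3|=1$.
\end{proof}

\section{Linear sublattices of corank one}\label{s:lattice}

Throughout this section $b_1,\ldots,b_n\geq2$, and $\La(b_1,\ldots,b_n)$ is a primitive sublattice of the standard lattice $\Z^{n+1}$, with basis $v_1,\ldots,v_n$ as in the introduction. For each standard basis vector $e$ of $\Z^{n+1}$ we set
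\[
I(e)=\{i\ |\ v_i\cdot e\neq0\}.
\]
This set is not empty, because otherwise the sublattice would equal $e^\perp$ and be unimodular. We call $e$ a \emph{bridge} if $I(e)=\{i,i+1\}$ and $(v_i\cdot e)(v_{i+1}\cdot e)=-1$ for some $i$.

\begin{prop}\label{p:lattice}
Suppose that $\sum(b_i-3)\leq-3$ and that there is no bridge. Then for some $i$ we can write $b_i=b'+b''$ with $b',b''\geq2$, in such a way that $(b_1,\ldots,b_{i-1},b')$ and $(b'',b_{i+1},\ldots,b_n)$ are dual to Wahl strings and have coprime numerators.
\end{prop}

Counting the sets $I(e)$ is also the starting point of~\cite{Li07}. In place of the contractions used there, we order the vectors greedily. The resulting estimate is analogous to the lower bound for the number of nonzero entries of an indecomposable orthogonal matrix~\cite{BBS93}.

Say that $e$ \emph{meets} $T\subset\{1,\ldots,n\}$ if $I(e)\cap T\neq\emptyset$, and define
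\[
\nu(T)=\sum_{e\text{ meets }T}\bigl(|I(e)\cap T|-1\bigr).
\]
Adding an index $u$ to $T$ increases $\nu$ by the number of basis vectors which meet both $T$ and $\{u\}$. Start from $\{1\}$ and add indices one at a time, for as long as some index increases $\nu$ by at least $2$. From now on $T$ denotes the final set and $O$ its complement. Thus
\begin{equation}\label{e:greedy}
\nu(T)\geq2|T|-2.
\end{equation}

\begin{lemma}\label{l:outside}
Suppose that there is no bridge, and let $u\in O$. Then $u-1$ and $u+1$ belong to $T$. Exactly one basis vector $e_u$ meets both $T$ and $\{u\}$, and it satisfies $I(e_u)=\{u-1,u,u+1\}$ and $v_u\cdot e_u=\pm1$.
\end{lemma}

\begin{proof}
By construction, for each $u\in O$ at most one basis vector meets both $T$ and $\{u\}$. Hence, if $I(e)$ contains $u\in O$ and $t\in T$, then
\begin{equation}\label{e:adjacent}
v_u\cdot v_t=(v_u\cdot e)(v_t\cdot e)\neq0.
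\end{equation}
In that case $t=u\pm1$ and the product equals $-1$.

We argue by induction on $u\in O$. We have $u>1$. Also $u-1\in T$, since otherwise the statement for $u-1$ would give $u\in T$. Choose $e$ with $u-1,u\in I(e)$. By~\eqref{e:adjacent},
\[
I(e)\cap T\subset\{u-1,u+1\}\qquad\text{and}\qquad I(e)\cap O\subset\{u-2,u\}.
\]
If $u-2\in I(e)\cap O$, then $e=e_{u-2}$, which is impossible because $u\notin I(e_{u-2})$. If $I(e)=\{u-1,u\}$, then $e$ is a bridge. The only remaining case is $I(e)=\{u-1,u,u+1\}$ with $u+1\in T$.
\end{proof}

We need two standard facts on \emph{zero continued fractions}. These are the strings $(d_1,\ldots,d_n)$ of positive integers for which the tridiagonal matrix with diagonal entries $d_i$ and adjacent entries $-1$ is positive semidefinite and singular.
\begin{itemize}
\item They correspond to the triangulations of a convex polygon with vertices $0,1,\ldots,n$, where $d_i$ is the number of triangles at the vertex $i$~\cite{St91}.
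\item Suppose that a string of integers $\geq2$ becomes a zero continued fraction when one entry is lowered by $1$. Then it is dual to a Wahl string~\cite[\S2]{UZ25}.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{p:lattice}]
By Lemma~\ref{l:outside}, adding the elements of $O$ to $T$ increases $\nu$ by at least $1$ each time. Together with~\eqref{e:greedy} this gives
\begin{equation}\label{e:count}
2n-2-|O|\ \leq\ \nu(\{1,\ldots,n\})\ \leq\ \sum b_i-(n+1)\ \leq\ 2n-4.
\end{equation}
Hence $|O|\geq2$.

Let $Y\subset\Z^{n+1}$ be spanned by the basis vectors which meet $T$, and let $w_i$ be the projection of $v_i$ to $Y$. Then $w_t=v_t$ for $t\in T$ and $w_u=\pm e_u$ for $u\in O$. The $e_u$ are distinct and no two elements of $O$ are consecutive, so $w_i\cdot w_h=v_i\cdot v_h$ whenever $i\neq h$. This has two consequences. First, the Gram matrix of the $w_i$ is tridiagonal with adjacent entries $-1$, so $Y$ has rank at least $n-1$. Second, the vectors $v_u-w_u\in Y^\perp$ for $u\in O$ are pairwise orthogonal, and they are nonzero because $b_u\geq 2$.

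It follows that $|O|=2$, that $Y$ has rank $n-1$, and that all the inequalities in~\eqref{e:count} are equalities. Write $O=\{u,u'\}$ with $u<u'$. The first equality shows that $v_u-w_u$ and $v_{u'}-w_{u'}$ have disjoint supports. The second shows that all coefficients are $0$ or $\pm1$. So, up to sign, these vectors are the two basis vectors of $Y^\perp$, and $b_u=b_{u'}=2$.

The vectors $w_i$ are linearly dependent, so the numbers $d_i=w_i\cdot w_i$ form a zero continued fraction. Their sum is $3n-5$, and $d_i=1$ only for $i\in O$. The corresponding triangulation has $n-1$ triangles, so exactly $3(n-1)-(3n-5)=2$ of them contain the vertex $0$. Thus there is exactly one diagonal at $0$, say from $0$ to $i$. Cutting along it gives two triangulated polygons, hence two zero continued fractions
\[
(d_1,\ldots,d_{i-1},b')\qquad\text{and}\qquad(b'',d_{i+1},\ldots,d_n),\qquad b'+b''=d_i.
\]
Each of the two polygons has a vertex other than $0$ and $i$ which lies in a single triangle. Therefore $u<i<u'$ and $d_i=b_i$. If $b'=1$, then the adjacent vertices $0$ and $i$ of the first polygon each lie in a single triangle. That polygon is then a triangle and $u=1$, which is false. So $b'\geq2$, and likewise $b''\geq2$ because $u'\neq n$. Hence the two strings in the statement are dual to Wahl strings. Call their numerators $x^2$ and $y^2$.

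Deleting an end entry from a zero continued fraction leaves a string of determinant $1$. So $w_1,\ldots,w_{i-1}$ and $w_{i+1},\ldots,w_n$ span orthogonal unimodular lattices $Y'$ and $Y''$, and $Y=Y'\oplus Y''$. Decompose $v_i=v'+v''$ accordingly. Since $w_1,\ldots,w_{i-1},v'$ are dependent, $v'\cdot v'=b'$. Therefore $v_1,\ldots,v_{i-1},v'$ span a sublattice of index $x$ in the unimodular lattice $Y'\oplus\Z(v_u-w_u)$. Similarly, $v'',v_{i+1},\ldots,v_n$ span a sublattice of index $y$ in its orthogonal complement. If a prime $\ell$ divided both $x$ and $y$, these $n+1$ vectors would span a space of dimension at most $n-1$ modulo $\ell$. Then $v_1,\ldots,v_n$ would be dependent modulo $\ell$, contrary to primitivity.
\end{proof}

\section{Embeddings into homology projective planes}\label{s:plane}

We first apply Proposition~\ref{p:lattice} to general lens spaces.

\begin{thm}\label{t:lens}
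Let $\ba$ be a string of integers $a_i\geq2$ with $\sum(a_i-3)\geq1$. Suppose that $-L(\ba)$ bounds a smooth, compact, positive definite $4$-manifold $V$ with $H_1(V;\Z)=0$ and $b_2(V)=1$. Then, for some $k$, the lattice $\La(\ba_{<k}^*)\oplus\La(\ba_{>k}^*)$ embeds in the standard lattice of the same rank. Moreover, either $a_k\geq3$, or $a_k=2$ and $\ba_{<k}$, $\ba_{>k}$ are Wahl strings with coprime numerators.
\end{thm}

\begin{proof}
Let $\ba^*=(b_1,\ldots,b_n)$. We recall Riemenschneider's point rule~\cite{Ri74}. Draw $n$ rows of dots, the $i$-th with $b_i-1$ dots, each row starting below the last dot of the previous one. Then the $k$-th column has $a_k-1$ dots. In particular, $\sum(b_i-3)=-2-\sum(a_i-3)\leq-3$.

As in~\cite[\S3]{Ow20}, glue to $V$ the positive definite plumbing $R$ with weights $b_1,\ldots,b_n$, whose boundary is $L(\ba)$. By Donaldson's theorem~\cite{Do87}, the intersection lattice of $V\cup R$ is $\Z^{n+1}$. The sublattice $H_2(R;\Z)=\La(\ba^*)$ is primitive, because the quotient injects into the torsion-free group $H_2(V,\del V;\Z)\cong H^2(V;\Z)$.

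Suppose that there is a bridge $e$, with $I(e)=\{i,i+1\}$. Projecting to $e^\perp$ gives a map
\[
\La(b_1,\ldots,b_{i-1},b_i-1)\oplus\La(b_{i+1}-1,b_{i+2},\ldots,b_n)\longrightarrow\Z^n
\]
which preserves products, where we now allow entries equal to $1$. Let $k$ be the column containing the last dot of row $i$ and the first dot of row $i+1$. Then $a_k\geq3$. Erasing this column leaves the diagrams of $\ba_{<k}$ and $\ba_{>k}$. Hence $\ba_{<k}^*$ is obtained from $(b_1,\ldots,b_i-1)$ by repeatedly replacing $(\ldots,z,1)$ with $(\ldots,z-1)$, and $(1)$ with the empty string. The same holds for $\ba_{>k}^*$ at the other side. Each replacement splits off a summand $\Z$ from the lattice. So the source of our map is
\[
\La(\ba_{<k}^*)\oplus\La(\ba_{>k}^*)\oplus\Z^h
\]
for some $h\geq0$, and the first two summands embed in $(\Z^h)^\perp\cong\Z^{n-h}$.

If there is no bridge, apply Proposition~\ref{p:lattice}. Row $i$ has $(b'-1)+1+(b''-1)$ dots. Let $k$ be the column of its $b'$-th dot. Then $a_k=2$, and $\ba_{<k}^*$ and $\ba_{>k}^*$ are the two strings of that proposition. The embedding was exhibited at the end of its proof.
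\end{proof}

Now let $\ba$ be the Wahl string of $B_{p,q}$, and set $r_0=0$, $s_0=p^2$ and $s_{m+1}=0$. Expanding the determinant of $\La(\ba)$ along the $k$-th row gives
\begin{equation}\label{e:det}
p^2=a_kr_ks_k-r_{k-1}s_k-r_ks_{k+1},\qquad 0\leq r_{k-1}<r_k,\quad 0\leq s_{k+1}<s_k.
\end{equation}
The sequences $r_k$ and $s_k$ both satisfy $z_{k-1}+z_{k+1}=a_kz_k$, with $r_1=1$ and $s_1=pq-1$. Hence
\begin{equation}\label{e:congr}
r_k+s_k\equiv pq\,r_k\bmod p^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
Let $V$ be the complement of the interior of $B_{p,q}$. By the Mayer--Vietoris sequence, $\Z/p\oplus H_1(V;\Z)$ is a quotient of $H_1(\del V;\Z)=\Z/p^2$, so $H_1(V;\Z)=0$. Theorem~\ref{t:lens} provides an index $k$ and the lattice embedding. Taking determinants shows that $r_ks_k$ is a square.

If $a_k\geq3$, then~\eqref{e:det} gives $r_ks_k<p^2$. Otherwise $a_k=2$ and $\ba_{<k}$, $\ba_{>k}$ are Wahl strings. The reverse of a Wahl string is again a Wahl string, so
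\[
r_k=x^2,\quad r_{k-1}=xx'-1,\quad s_k=y^2,\quad s_{k+1}=yy'-1,
\]
with $0<x'<x$, $0<y'<y$ and $x,y$ coprime. Now~\eqref{e:det} reads
\[
p^2=x^2+y^2+xyz,\qquad\text{where}\quad z=2xy-x'y-xy'>0.
\]
By~\eqref{e:congr}, $p$ divides $x^2+y^2$. So $p$ is coprime to $xy$ and divides $z$. Therefore $p^2>xyp$, that is, $r_ks_k<p^2$.

For the converse, \eqref{e:det} shows that $r_k$, $s_k$ and $p^2$ are pairwise coprime. The weighted projective plane $\mathbb P(r_k,s_k,p^2)$ then has simply connected smooth locus. By~\eqref{e:det} and~\eqref{e:congr}, the links of its three vertices are $-L(\ba_{<k})$, $-L(\ba_{>k})$ and $\del B_{p,q}$. By~\cite{Li07}, a lens space which bounds a rational homology ball bounds one without $3$-handles. Replace neighbourhoods of the first two vertices with such balls, and a neighbourhood of the third with $B_{p,q}$. The fundamental group of each ball is generated by that of its boundary. The result is thus a simply connected, positive definite, smooth closed $4$-manifold with $b_2=1$.
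\end{proof}

It remains to count the pairs allowed by Theorem~\ref{t:plane}.

\begin{proof}[Proof of Corollary~\ref{c:count}]
Let $k$ be given by Theorem~\ref{t:plane}. Write $r_k=dx^2$ and $s_k=dy^2$ with $x,y$ positive and coprime. Then $dxy<p$, and $d\mid p^2$ by~\eqref{e:det}. Let $g=\gcd(p,d)$. By~\eqref{e:congr}, $g=\gcd(p,r_k)$ and $pg$ divides $r_k+s_k$. Also $d\mid pg$. Hence the integer $M=pg/d\leq p$ satisfies
\[
M\mid x^2+y^2\qquad\text{and}\qquad xy<M/g.
\]
From $M\leq2x^2y^2<2M^2/g^2$ we get $g<\sqrt{2p}$. By~\eqref{e:congr}, the triple $(d,x,y)$ determines $q$ modulo $p/g$, so it accounts for at most $g$ values of $q$.

Fix $d$, and hence $M$. We have $y\equiv\iota x\bmod M$ for some square root $\iota$ of $-1$ modulo $M$. There are at most $\tau(p)$ such roots, where $\tau$ counts divisors. Two distinct pairs $(x,y)$ and $(x',y')$ with the same $\iota$ satisfy $|xy'-x'y|\geq M$. If $x$ and $x'$ lie in $[2^h,2^{h+1})$, the slopes $y/x$ and $y'/x'$ therefore differ by more than $M/4^{h+1}$, and both lie in $(0,M/4^h)$. So each $h$ contributes at most four pairs, and each $\iota$ at most $4(1+\log_2p)$.

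In total there are at most $4\tau(p^2)\tau(p)(1+\log_2p)\sqrt{2p}=O(p^{1/2+\varepsilon})$ values of $q$. If $p$ is prime, then $d=g=1$ and the bound becomes $8(1+\log_2p)$.
\end{proof}

\end{document}
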